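\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
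\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}

\begin{document}

\title[NCCRs of almost quasi-symmetric toric rings]{Non-commutative crepant resolutions of almost quasi-symmetric toric rings and the ranks of their summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-commutative crepant resolutions (= NCCRs) of Gorenstein toric rings whose weights are not quasi-symmetric. We construct an NCCR whenever quasi-symmetry fails on at most three lines, and under a more general planar condition. The dimension and the rank of the class group are arbitrary. We also show that the summands of the modules giving these NCCRs can be forced to have arbitrarily large rank, and that the same obstruction occurs for Gorenstein Hibi rings.
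\end{abstract}

\section{Introduction}

We first fix the rings to be studied. Let $\sfN\cong\ZZ^d$ be a lattice with dual $\sfM$, and let $\tau\subset\sfN_\RR$ be a $d$-dimensional strongly convex rational cone whose rays have primitive generators $v_1,\cdots,v_n$. The toric ring $R=\kk[\tau^\vee\cap\sfM]$ has the class group $L\coloneqq\Cl(R)=\ZZ^n/\sfM$. The classes $\beta_1,\cdots,\beta_n\in L$ of the toric prime divisors are called the \emph{weights} of $R$. Grading $S=\kk[x_1,\cdots,x_n]$ by $\deg x_i=\beta_i$, we have $R=S_0$, and the divisorial ideals of $R$ are the modules $M_\chi\coloneqq S_\chi$ with $\chi\in L$. The ring $R$ is Gorenstein if and only if $\sum_i\beta_i=0$, and we assume this throughout.

A non-zero reflexive $R$-module $M$ \emph{gives a non-commutative crepant resolution} (= \emph{NCCR}) if $\End_R(M)$ is a maximal Cohen-Macaulay (= MCM) $R$-module of finite global dimension \cite{VdB1}. The NCCR is \emph{splitting} if $M$ is a direct sum of divisorial ideals. Van den Bergh conjectured that every Gorenstein toric ring has an NCCR \cite[Conjecture~3.7]{VdB2}. Higashitani and Nakajima constructed one for Gorenstein Segre products of polynomial rings from conic divisorial ideals, and recorded the case of other Gorenstein Hibi rings as open \cite{HN}. A basic existence theorem in higher dimension is stated in terms of the following notion.

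\begin{definition}
For a line $\ell\subset L_\RR$ through the origin, we set $\gamma_\ell\coloneqq\sum_{\beta_i\in\ell}\beta_i\in L_\RR$. The non-zero vectors $\gamma_\ell$ are the \emph{defects} of $R$. We say that $R$ is \emph{quasi-symmetric} if it has no defect.
\end{definition}

\begin{theorem}[\v{S}penko and Van den Bergh \cite{SpVdB1}]\label{thm_qs}
A quasi-symmetric toric ring has a splitting NCCR. On the other hand, there is a four-dimensional Gorenstein toric ring with three defects which has no splitting NCCR.
\end{theorem}

Splitting NCCRs are also known in dimension three \cite{Bro,IU,SpVdB3}, for class groups of rank at most one \cite{VdB1,Tom,MS}, and for several further families \cite{Nak,Mat,HanN}. Non-splitting NCCRs were constructed in \cite{SpVdB2} when a crepant resolution by a stack has fibers of dimension at most one. This covers the example in Theorem~\ref{thm_qs}, but the dimension of the fibers is unbounded for the rings considered below.

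The defects add up to zero and lie on distinct lines, so a ring which is not quasi-symmetric has at least three of them. Our first result settles this first case completely.

\begin{definition}\label{def_aqs}
We say that $R$ is \emph{almost quasi-symmetric} if its defects span a two-dimensional subspace $\sfP\subset L_\RR$, and all but one of them lie in an open half-plane of $\sfP$.
\end{definition}

\begin{theorem}[see Theorem~\ref{thm_main} and Corollary~\ref{cor_three}]\label{intro_A}
An almost quasi-symmetric Gorenstein toric ring $R$ has an NCCR, given by an MCM module having $R$ as a direct summand. In particular, a Gorenstein toric ring has an NCCR if it has at most three defects, or four coplanar defects.
\end{theorem}

There is no condition on the rank or the torsion of $\Cl(R)$, and the quasi-symmetric part of the weights is arbitrary. If this part is absent, the condition is the one satisfied by the anticanonical cone over a toric Fano stack of Picard rank two, where line bundles suffice by Borisov and Hua \cite{BH}.

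In view of Theorem~\ref{thm_qs} and of Efimov's examples \cite{Efi}, one might hope to approach the conjecture with modules of some bounded rank in place of divisorial ideals. Our second result shows that this is impossible, already for three defects and also for Hibi rings.

\begin{theorem}[see Theorem~\ref{thm_rank}]\label{intro_B}
Let $\rho\ge1$.
\begin{enumerate}[\rm (1)]
\item There is a Gorenstein toric ring of dimension $54\rho+25$ which has an NCCR, but for which no direct sum of modules of rank at most $\rho$ gives an NCCR.
\item There is a Gorenstein Hibi ring for which no direct sum of modules of rank at most $\rho$ gives an NCCR.
\end{enumerate}
\end{theorem}

We do not settle the conjecture in general, nor for all Hibi rings.

We explain the idea behind Theorem~\ref{intro_A}. In \cite{SpVdB1,HLS}, the NCCR comes from the lattice points of a single zonotope. We use an increasing family of polytopes instead. The first one gives line bundles without higher extensions on a crepant resolution, and the last one gives a generator. The line bundles added in between do have higher extensions, but we show that these vanish modulo the line bundles added earlier. Silting reduction \cite{IY} then replaces them by objects of higher rank. Building a tilting object by such successive quotients goes back to Toda and Uehara \cite{TU}. Our comparison of cohomology is a variant of the quantization theorem of \cite{Tel,HL,BFK}.

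Section~\ref{sec_criterion} gives a criterion for the existence of an NCCR which applies to any Gorenstein toric ring (see Theorem~\ref{thm_criterion}). Section~\ref{sec_NCCR} constructs the polytopes and proves Theorem~\ref{intro_A}. Section~\ref{sec_rank} proves a splitting theorem for modules of small rank and deduces Theorem~\ref{intro_B}.

\subsection*{Notations and Conventions}
The field $\kk$ is algebraically closed of characteristic zero. We use the same symbol for an element of $L$ and its image in $L_\RR=L\otimes_\ZZ\RR$. For $C\subset L_\RR$, the \emph{lattice points} of $C$ are the elements of $L$ with image in $C$, and they form the set $L\cap C$. For $J\subset\{1,\cdots,n\}$ we put $\beta_J=\sum_{i\in J}\beta_i$. We write $r_\pm=\max(\pm r,0)$ for $r\in\RR$. For a linear form $\lambda$ on $L_\RR$, we set
\[
I_\lambda\coloneqq\{i\mid\lambda(\beta_i)>0\},\qquad \eta(\lambda)\coloneqq\lambda(\beta_{I_\lambda}),\qquad \wid_\lambda(C)\coloneqq\max\lambda(C)-\min\lambda(C).
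\]
If $H\subset L_\RR$ is a subspace spanned by weights, a \emph{wall of $H$} is a hyperplane of $H$ spanned by weights. A \emph{wall} is a wall of $L_\RR$. We denote by $\thick\,T$ the thick subcategory generated by $T$. An object $T$ is \emph{presilting} if $\Hom(T,T[j])=0$ for all $j>0$.

\section{A criterion for the existence of NCCRs}\label{sec_criterion}

\subsection{Preliminaries on toric stacks}
Let $V=\Spec S$ and $G=\Hom(L,\kk^\times)$. Complexes and morphisms on $G$-stable subsets of $V$ are always $G$-equivariant. For $x\in V$, let $C(x)=\Cone(\beta_i\mid x_i\neq0)$. We fix $\theta\in L_\RR$ lying on no wall, and set
\[
V^{ss}=\{x\in V\mid\theta\in C(x)\},\qquad\calX=[V^{ss}/G],\qquad\calD=\Db(\operatorname{coh}\calX).
\]
Then $\calX$ is a smooth separated Deligne-Mumford stack. The natural morphism $\calX\to\Spec R$ is proper, and is an isomorphism outside a subset of $\Spec R$ of codimension at least two (see \cite[Chapter~14]{CLS}). The canonical bundles of $\calX$ and $\Spec R$ are trivial. Hence Grothendieck duality (see \cite{Nir} and \cite[Section~4]{SpVdB2}) reads
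\begin{equation}\label{eq_duality}
\RHom_R(\RHom_\calX(A,B),R)\cong\RHom_\calX(B,A)\qquad(A,B\in\calD).
\end{equation}

Let $P_\chi=S(\chi)$, so that $\Hom_V(P_\psi,P_\chi)=S_{\chi-\psi}$, and let $\calO(\chi)$ be its restriction to $\calX$. For $\calL\subset L$ we put $\calD(\calL)=\thick\{\calO(\chi)\mid\chi\in\calL\}$. Since graded $S$-modules have finite free resolutions, $\calD(L)=\calD$. For $I\subset\{1,\cdots,n\}$, let $K_I(\chi)$ be the Koszul resolution of $(S/(x_i\mid i\in I))(\chi)$. Its terms are the $P_{\chi-\beta_J}$ with $J\subset I$. It is exact away from $V(I)\coloneqq\{x\mid x_i=0\text{ for }i\in I\}$.

We next recall the Kempf-Ness stratification. Fix an inner product on $L_\RR$. For $x\in V$, let $p$ be the point of $C(x)$ nearest to $\theta$, and put $\lambda_x=\langle\theta-p,-\rangle$. We call the finitely many non-zero forms $\lambda_x$ the \emph{destabilizing forms}, and list them as $\lambda_1,\cdots,\lambda_q$ with non-increasing norms. Such a form $\lambda$ determines the point $p=p_\lambda$, and satisfies $\lambda(p_\lambda)=0$ and $\lambda(\theta)>0$. We set
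\[
Z_\lambda=\{x\mid x_i=0\text{ if }\lambda(\beta_i)\neq0,\ \ p_\lambda\in C(x)\},\qquad Y_\lambda=\{x\mid\lambda_x=\lambda\}.
\]
We have $\lambda_x=\lambda$ if and only if $p_\lambda\in C(x)$ and $\lambda\le0$ on $C(x)$. Thus $Y_\lambda$ is the product of $Z_\lambda$ and the affine space with coordinates $x_i$, $\lambda(\beta_i)<0$. If $x\in V(I_\lambda)$, then $C(x)$ lies in the half-space $\{\lambda\le0\}$, whose point nearest to $\theta$ is $p_\lambda$. In this case $\|\lambda_x\|\ge\|\lambda\|$, with equality only for $\lambda_x=\lambda$. It follows that the sets $V_k=V\setminus\bigcup_{j\le k}Y_{\lambda_j}$ are open and
\begin{equation}\label{eq_strata}
V_0=V,\qquad V_q=V^{ss},\qquad Y_{\lambda_k}=V_{k-1}\cap V(I_{\lambda_k}).
\end{equation}

\subsection{Saturated sets of characters}

\begin{definition}\label{def_sat}
Let $\calN\subset\calL$ be finite subsets of $L$ with $\calL\neq\emptyset$. We say that $\calN$ \emph{saturates} $\calL$ if, for every destabilizing form $\lambda$ and every $\psi\in L$ with
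\begin{equation}\label{eq_range}
\min\lambda(\calL)+\eta(\lambda)\le\lambda(\psi)\le\max\lambda(\calL),
\end{equation}
the line bundle $\calO_{Z_\lambda}(\psi)$ belongs to the thick subcategory of $\Db(\operatorname{coh}[Z_\lambda/G])$ generated by
\[
\{\calO_{Z_\lambda}(\chi)\mid\chi-\beta_J\in\calN\text{ for all }J\subset I_\lambda\}.
\]
\end{definition}

There is nothing to check for a form $\lambda$ with $\wid_\lambda(\calL)<\eta(\lambda)$.

\begin{proposition}\label{prop_compare}
Suppose that $\calN$ saturates $\calL$. Let $F$ be a bounded above complex of finite direct sums of $P_\chi$ with $\chi\in\calL$, such that $\RHom_V(P_\psi,F)=0$ for all $\psi\in\calN$. Then
\[
\RHom_V(P_\psi,F)\cong\RHom_\calX(\calO(\psi),F)\quad\text{for all }\psi\in\calL.
\]
\end{proposition}

\begin{proof}
We prove by induction on $k$ that restriction from $V$ to $V_k$ is an isomorphism on $\RHom(P_\psi,F)$ for all $\psi\in\calL$. Assume this for $U=V_{k-1}$, and put $\lambda=\lambda_k$, $I=I_\lambda$ and $Y=Y_\lambda$. By (\ref{eq_strata}), we need $\RHom_U(P_\psi,\mathrm R\Gamma_YF)=0$ for $\psi\in\calL$. This complex is the homotopy colimit over $m$ of
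\[
\RHom_U\big((S/(x_i^m\mid i\in I))(\psi),F\big).
\]
Each module in the first argument has a finite filtration with quotients $K_I(\psi')$, where $\lambda(\psi')\le\lambda(\psi)$. It is therefore enough to show that
\begin{equation}\label{eq_goal}
\RHom_U(K_I(\psi'),F)=0\quad\text{whenever }\lambda(\psi')\le\max\lambda(\calL).
\end{equation}

First suppose that $\lambda(\psi')<\min\lambda(\calL)+\eta(\lambda)$. For $\chi\in\calL$, the self-duality of the Koszul complex gives
\[
\RHom_U(K_I(\psi'),P_\chi)\cong\mathrm R\Gamma(Y,\calO_Y)_{\chi-\psi'+\beta_I}[-|I|].
\]
The cohomology of $\calO_Y$ is computed by a \v{C}ech complex in which only variables with $\lambda(\beta_i)\le0$ occur, and only those with $\lambda(\beta_i)=0$ are inverted. So it lives in degrees where $\lambda\le0$, whereas $\lambda(\chi-\psi'+\beta_I)>0$. Thus the displayed complex vanishes. Since $U$ has finite cohomological dimension, (\ref{eq_goal}) follows.

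Otherwise $\psi'$ satisfies (\ref{eq_range}). Pulling back along $Y\to Z_\lambda$ and pushing forward to $U$ sends $\calO_{Z_\lambda}(\chi)$ to $K_I(\chi)$. By saturation, $K_I(\psi')$ lies, on $U$, in the thick subcategory generated by complexes $K_I(\chi)$ whose terms are indexed by $\calN$. For these, the induction hypothesis gives $\RHom_U(K_I(\chi),F)\cong\RHom_V(K_I(\chi),F)=0$. This proves (\ref{eq_goal}).
\end{proof}

\begin{lemma}\label{lem_quot}
If $\calN$ saturates $\calL$, then $B=\bigoplus_{\chi\in\calL}\calO(\chi)$ is presilting in the Verdier quotient $\calD/\calD(\calN)$.
\end{lemma}

\begin{proof}
The graded pieces of a finitely generated graded $S$-module are finitely generated over $R$. Starting from $F^0=\bigoplus_{\chi\in\calL}P_\chi$, we can therefore construct a complex $F=(\cdots\to F^{-1}\to F^0)$ with $F^{-i}\in\add\bigoplus_{\psi\in\calN}P_\psi$ for $i\ge1$, such that $\Hom_V(P_\psi,F)$ is exact for all $\psi\in\calN$. By Proposition~\ref{prop_compare},
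\[
\RHom_\calX(\calD(\calN),F)=0,\qquad\Hom_\calX(B,F[j])=0\quad(j>0).
\]
Let $j>0$, and represent a morphism $B\to B[j]$ in the quotient by $B\xleftarrow{s}A\xrightarrow{f}B[j]$, where the cone of $s$ is in $\calD(\calN)$. Then $\Hom_\calX(A,F[j])=0$. As $A$ is perfect, the same holds with $F$ replaced by its stupid truncation $F_m=(F^{-m}\to\cdots\to F^0)$ for $m\gg0$. Hence the composite of $f$ with $B[j]\to F_m[j]$ is zero. The latter morphism is invertible in the quotient, so $f$ vanishes there.
\end{proof}

\subsection{Construction of tilting objects}
The next lemma is a case of silting reduction \cite{IY}. We include the short proof.

\begin{lemma}\label{lem_glue}
Let $T\in\calD$ be presilting, and let $B\in\calD$ be presilting in $\calD/\thick\,T$. Then there is $B'\in\calD$ such that $T\oplus B'$ is presilting and $\thick(T\oplus B')=\thick(T\oplus B)$.
\end{lemma}

\begin{proof}
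For two objects of $\calD$, the total space of morphisms of all degrees is a finitely generated $R$-module. If $i>0$ is maximal with $\Hom(T,B[i])\neq0$, we replace $B$ by the cone of a morphism $T^{\oplus a}[-i]\to B$ given by generators of this module. This lowers $i$, so we may assume $\Hom(T,B[i])=0$ for $i>0$. Next, if $i>0$ is maximal with $\Hom(B,T[i])\neq0$, we replace $B$ by the cocone of $B\to T^{\oplus a}[i]$ given by generators. This lowers $i$ and preserves the previous vanishing. We arrive at an object $B'$, isomorphic to $B$ in the quotient, with no morphisms of positive degree to or from $T$.

For $j>0$, a morphism $f\colon B'\to B'[j]$ vanishes in the quotient, so it factors through some $N\in\thick\,T$. Since $T$ is presilting, after adding a direct summand to $N$ there is a triangle $N'\to N\to N''\to$, where $N'$ is an iterated extension of objects of $\add\,T[i]$ with $i\le0$, and $N''$ is one with $i>0$. We have $\Hom(B',N'')=0=\Hom(N',B'[j])$, and hence $f=0$.
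\end{proof}

\begin{theorem}\label{thm_criterion}
Let $\emptyset=\calL_{-1}\subset\calL_0\subset\cdots\subset\calL_m$ be finite subsets of $L$ with $0\in\calL_0$ and $\calD(\calL_m)=\calD$. Suppose that, for each $i\ge0$, the set
\[
\calN_i\coloneqq\{\chi\in\calL_i\mid\calO(\chi)\in\calD(\calL_{i-1})\}
\]
saturates $\calL_i$. Then $\calX$ has a tilting object $T$ with $\calO_\calX$ as a direct summand, and $M=\Hom_\calX(\calO_\calX,T)$ is an MCM module giving the NCCR $\End_R(M)\cong\End_\calX(T)$.
\end{theorem}

\begin{proof}
We have $\calD(\calN_i)=\calD(\calL_{i-1})$. By Lemma~\ref{lem_quot}, $\bigoplus_{\chi\in\calL_0}\calO(\chi)$ is presilting. Applying Lemmas~\ref{lem_quot} and \ref{lem_glue} for $i=1,\cdots,m$, we enlarge it to a presilting object $T$ with $\thick\,T=\calD$.

The complex $E=\RHom_\calX(T,T)$ has cohomology in degrees $\le0$. Therefore $\RHom_R(E,R)$ has cohomology in degrees $\ge0$, and it is isomorphic to $E$ by (\ref{eq_duality}). So $E$ is the module $\Lambda=\End_\calX(T)$, and $\Ext^{>0}_R(\Lambda,R)=0$. Thus $T$ is tilting and $\Lambda$ is MCM. The direct summand $M=\mathrm R\Gamma(\calX,T)$ of $\Lambda$ is MCM as well. The map $\Lambda\to\End_R(M)$ is an isomorphism in codimension one between reflexive modules, hence an isomorphism.

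Finally, $\Db(\operatorname{coh}(\calX\times\calX))$ is generated by the line bundles $\calO(\chi)\boxtimes\calO(\psi)$, and so by $T\boxtimes T^\vee$. The diagonal of $\calX$ is finite, so the direct image of $\calO_\calX$ along it lies in $\thick(T\boxtimes T^\vee)$. Applying $\RHom(T\boxtimes T^\vee,-)$ shows that $\Lambda$ is perfect as a bimodule over itself. Hence it has finite global dimension.
\end{proof}

\section{NCCRs of almost quasi-symmetric toric rings}\label{sec_NCCR}

In this section, $R$ is almost quasi-symmetric. Its defects are $\gamma_0,\gamma_1,\cdots,\gamma_s\in\sfP$, where $\gamma_1,\cdots,\gamma_s$ lie in an open half-plane. The index $j$ will run over $1,\cdots,s$ only. We put $\theta_0\coloneqq-\gamma_0=\sum_j\gamma_j$.

For each line $\ell$ containing a non-zero weight, choose a half-line $\ell^+\subset\ell$ containing $\gamma_\ell$. The weights on the opposite half-line add up to a vector $-\alpha_\ell$, and then those on $\ell^+$ add up to $\alpha_\ell+\gamma_\ell$. We set $\Sigma\coloneqq\sum_\ell[0,\alpha_\ell]$. Then
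\begin{equation}\label{eq_eta}
\eta(\lambda)=\wid_\lambda(\Sigma)+\sum_j\lambda(\gamma_j)_+\qquad\text{if }\lambda(\theta_0)\ge0.
\end{equation}

\subsection{A family of polytopes}
We choose coordinates $(a,b)$ on $\sfP$ in which $\theta_0=(1,0)$ and $\gamma_j=(a_j,b_j)$ with $a_j>0$. The defects lie on distinct lines, so $b_j\neq0$ and the slopes $b_j/a_j$ are distinct. Let $h=\sum_{b_j>0}b_j=\sum_{b_j<0}|b_j|$. For $t\in[0,h]$, we define $u_j=u_j(t)\in[0,1]$ by the following two conditions.
\begin{itemize}
\item $\sum_{b_j>0}u_jb_j=t=\sum_{b_j<0}u_j|b_j|$.
\item If $b_j$ and $b_{j'}$ have the same sign, $|b_j|/a_j<|b_{j'}|/a_{j'}$ and $u_{j'}>0$, then $u_j=1$.
\end{itemize}
In other words, on each side of $\RR\theta_0$ we use up the defects in order of increasing steepness. The functions $u_j$ are continuous, piecewise linear and non-decreasing, with $u_j(0)=0$ and $u_j(h)=1$. We define
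\[
\Pi_t\coloneqq\Big(\sum_j[0,(1-u_j)\gamma_j]\Big)\cap\{b\ge0\},\qquad Q_t\coloneqq\sum_j[0,u_j\gamma_j]+\Pi_t,
\]
and, for a vector $\delta\in L_\RR$ to be chosen below,
\[
\Delta_t\coloneqq\delta+\Sigma+Q_t.
\]
For $s=2$, the polygon $Q_t$ grows from a triangle into the parallelogram spanned by $\gamma_1$ and $\gamma_2$.

The polygon $\Pi_t$ is bounded by the upper boundary of the zonotope in its definition and by the segment from $0$ to $(\xi,0)$, where $\xi=\sum_j(1-u_j)a_j$. Hence, for $\lambda$ with $\lambda|_\sfP=c_1a+c_2b$,
\begin{equation}\label{eq_support}
\max\lambda(Q_t)=
\begin{cases}
\sum_j\lambda(\gamma_j)_+&\text{if }c_2\ge0,\\
\sum_ju_j\lambda(\gamma_j)_++(c_1)_+\,\xi&\text{if }c_2\le0.
\end{cases}
\end{equation}
If the $u_j$ increase by $w_j\ge0$ as $t$ increases, then $\sum_jw_jb_j=0$. This gives $\sum_jw_j\lambda(\gamma_j)_+\ge(c_1)_+\sum_jw_ja_j$, so (\ref{eq_support}) is non-decreasing in $t$. Thus $(\Delta_t)$ is an increasing continuous family. Each $\Delta_t$ is full-dimensional and has edges parallel to weights, so its facets are parallel to walls.

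\begin{lemma}\label{lem_fit}
Let $\lambda(\theta_0)\ge0$, and put
\[
e_t(\lambda)\coloneqq\sum_ju_j\lambda(\gamma_j)_-,\qquad\Theta_\lambda\coloneqq\Sigma+\sum_{\lambda(\gamma_j)\ge0}[0,\gamma_j].
\]
\begin{enumerate}[\rm (1)]
\item We have $\wid_\lambda(\Delta_t)=\eta(\lambda)+e_t(\lambda)$.
\item If $e_t(\lambda)>0$ and $\min\lambda(\Delta_t)+\eta(\lambda)\le k\le\max\lambda(\Delta_t)$, then $\Delta_t$ contains a translate of $\Theta_\lambda$ on which the maximum of $\lambda$ is $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $c_1\ge0$ and $\sum_j(1-u_j)\lambda(\gamma_j)=c_1\xi$. Applying (\ref{eq_support}) to $\pm\lambda$ gives $\wid_\lambda(Q_t)=\sum_j\lambda(\gamma_j)_++e_t(\lambda)$, for either sign of $c_2$. Now use (\ref{eq_eta}).

(2) Take $j'$ with $u_{j'}>0$ and $\lambda(\gamma_{j'})<0$. Then $c_2b_{j'}<0$. Every $j$ with $c_2b_j>0$ satisfies $\lambda(\gamma_j)>0$. If $c_2b_j<0$ and $\lambda(\gamma_j)\ge0$, then $\gamma_j$ is less steep than $\gamma_{j'}$, and so $u_j=1$. Therefore
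\[
\sum_{\lambda(\gamma_j)\ge0}[0,\gamma_j]=\sum_{\lambda(\gamma_j)\ge0}[0,u_j\gamma_j]+\Pi',\qquad\text{where }\ \Pi'=\sum_{c_2b_j>0}[0,(1-u_j)\gamma_j].
\]
If $c_2>0$, then $\Pi'\subset\Pi_t$. If $c_2<0$, then $\sum_{b_j>0}(1-u_j)\gamma_j+\Pi'\subset\Pi_t$. Hence $\Delta_t$ contains a translate of $\Theta_\lambda+\sum_{\lambda(\gamma_j)<0}[0,u_j\gamma_j]$. The two summands have widths $\eta(\lambda)$ and $e_t(\lambda)$, so by (1) this translate has the same range of $\lambda$ as $\Delta_t$. Sliding $\Theta_\lambda$ along the second summand gives the assertion.
\end{proof}

\begin{lemma}\label{lem_delta}
We can choose $\delta$ such that $0\in\Delta_0$ and, for every $t\in[0,h]$, at most one facet of $\Delta_t$ contains lattice points. For such $\delta$, if $\lambda\neq0$, $\lambda(\theta_0)\ge0$ and $e_t(\lambda)=0$, then $\wid_\lambda(L\cap\Delta_t)<\eta(\lambda)$.
\end{lemma}

\begin{proof}
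Let $\mu$ run over the primitive integral forms vanishing on a wall, and put $f_\mu(t)=\mu(\delta)+\max\mu(\Sigma+Q_t)$. If the facet with outer normal $\mu$ contains a lattice point, then $f_\mu(t)\in\ZZ$. It suffices to exclude that $f_\mu(t)$ and $f_{\mu'}(t)$ are both integers for some $t$ and $\mu\neq\mu'$. For linearly independent $\mu,\mu'$, this happens only if $(\mu(\delta),\mu'(\delta))$ lies on one of countably many piecewise linear curves in $\RR^2$. For $\mu'=-\mu$, one of the two functions is constant by (\ref{eq_support}). In both cases the bad $\delta$ form a null set, while $0\in\Delta_0$ holds on an open set of $\delta$.

A lattice point on the boundary of $\Delta_t$ then lies in the relative interior of the distinguished facet. So $\lambda$ and $-\lambda$ cannot both attain their maximum on $\Delta_t$ at lattice points. The last claim follows from Lemma~\ref{lem_fit}(1).
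\end{proof}

We fix such a $\delta$ from now on.

\subsection{The choice of a stratification}
Let $H\subset L_\RR$ be a subspace spanned by weights. We call $p\in H$ \emph{adapted in $H$} if $p$ lies on no wall of $H$ and, in case $\theta_0\in H$, no wall of $H$ strictly separates $p$ from $\theta_0$. We put
\[
\Xi_H\coloneqq\sum_{\ell\subset H}[0,\alpha_\ell]+\sum_{\gamma_j\in H}[0,\gamma_j].
\]
The following lemma adapts the generation arguments of \cite{SpVdB1,HLS}. The point is that $\gamma_0$ does not occur in $\Xi_H$.

\begin{lemma}\label{lem_generate}
Let $p$ be adapted in $H$, let $Z=\{x\mid x_i=0\text{ if }\beta_i\notin H,\ p\in C(x)\}$, and let $C$ be a translate of $\Xi_H$. Then, for each $\psi\in L\cap(C+H)$, the line bundle $\calO_Z(\psi)$ lies in $\thick\{\calO_Z(\chi)\mid\chi\in L\cap C\}$.
\end{lemma}

\begin{proof}
Let $\mu\neq0$ be a linear form on $H$ with $\mu(p)\ge0$, and let
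\[
I=\{i\mid\beta_i\in H,\ \mu(\beta_i)>0,\ \beta_i\notin\RR_{>0}\gamma_0\}.
\]
We claim that $Z\cap V(I)=\emptyset$. If not, then $p+r\theta_0$ belongs to $C_\mu=\Cone(\beta_i\in H\mid\mu(\beta_i)\le0)$ for some $r\ge0$, where $r=0$ if $\theta_0\notin H$. The segment from $p$ to $p+r\theta_0$ meets no wall of $H$, and the boundary of $C_\mu$ in $H$ is covered by walls. So $p$ is an interior point of $C_\mu$, which contradicts $\mu(p)\ge0$. Thus every $K_I(\chi)$ is exact on $Z$.

We now use induction on the Euclidean distance from $\psi$ to $C$, which takes finitely many values below any bound. Suppose that $\psi\notin C$, and let $c\in C$ be the nearest point. It maximizes the form $\nu=\langle\psi-c,-\rangle$ on $C$. Choose $\varepsilon=\pm1$ such that $\mu=\varepsilon\nu|_H$ satisfies $\mu(p)\ge0$, and define $I$ as above. On each line $\ell$, the weights indexed by $I$ lie on one half-line, and their sum is no longer than the segment of $\Xi_H$ on $\ell$. Hence $c-\varepsilon\beta_J\in C$ for $J\subset I$. If $J\neq\emptyset$, this point does not maximize $\nu$, so it is not the point of $C$ nearest to $\psi-\varepsilon\beta_J$. Therefore $\psi-\varepsilon\beta_J$ is strictly closer to $C$ than $\psi$ is. The exact complex $K_I(\psi)$ if $\varepsilon=1$, or $K_I(\psi+\beta_I)$ if $\varepsilon=-1$, completes the induction.
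\end{proof}

Lemma~\ref{lem_generate} will handle destabilizing forms whose kernel is a wall. We choose $\theta$ and the inner product so that all other forms impose no condition.

\begin{lemma}\label{lem_metric}
There are $\theta$ adapted in $L_\RR$ and an inner product such that each destabilizing form $\lambda$ satisfies one of the following.
\begin{enumerate}[\rm (a)]
\item $\wid_\lambda(L\cap\Delta_h)<\eta(\lambda)$.
\item $\Ker\lambda$ is a wall, $\lambda(\theta_0)\ge0$, and $p_\lambda$ is adapted in $\Ker\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The forms satisfying (a) make up an open cone $O$. By Lemma~\ref{lem_delta}, it contains every $\lambda\neq0$ with $\lambda(\gamma_j)\ge0$ for all $j$. In particular, it contains all non-zero forms vanishing on $\sfP$.

Fix a complement $\sfP'$ of $\sfP$ with a Euclidean norm. For $\kappa\ge1$, we give $L_\RR=\sfP\oplus\sfP'$ the squared norm $a^2+b^2+\kappa|v'|^2$. The dual norm is
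\[
\|\lambda\|_\kappa^2=c_1^2+c_2^2+\kappa^{-1}|\lambda|_{\sfP'}|^2.
\]
For a proper subspace $E$ spanned by weights, let $p_E$ be the orthogonal projection of $\theta$ to $E$, and let $\lambda_E=\langle\theta-p_E,-\rangle$. It maximizes $\lambda(\theta)/\|\lambda\|_\kappa$ among the non-zero forms vanishing on $E$. Every destabilizing form $\lambda$ equals $\lambda_E$, with $p_\lambda=p_E$, for the span $E$ of the weights in $\Ker\lambda$. There are finitely many $E$. We first take $\theta$ close to $\theta_0$ and on no wall, so that it is adapted, and then take $\kappa$ large. There are three cases.

\smallskip
\noindent({\bf The case $E+\sfP\neq L_\RR$}): The subspace $E+\sfP$ is contained in a wall, so some form $\nu$ vanishing on it has $\nu(\theta)>0$. The ratio $\nu(\theta)/\|\nu\|_\kappa$ tends to infinity with $\kappa$. Hence, after rescaling to $\|\lambda_E\|_1=1$, we have $\|\lambda_E\|_\kappa\to0$. Thus $\lambda_E|_\sfP\to0$, and $\lambda_E\in O$ for large $\kappa$.

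\smallskip
\noindent({\bf The case $E\oplus\sfP=L_\RR$}): Let $(a',b')$ be the projection of $\theta$ to $\sfP$ along $E$. As $\kappa\to\infty$, the form $\lambda_E$ converges to the form which vanishes on $E$ and has $(c_1,c_2)=(a',b')$. For $\theta$ close to $\theta_0$, the pair $(a',b')$ is close to $(1,0)$, so the limit is positive on all $\gamma_j$. Again $\lambda_E\in O$ for large $\kappa$.

\smallskip
\noindent({\bf The remaining case}): Here $E$ is a wall which does not contain $\sfP$. Since $\lambda_E(\theta)>0$ and $\theta$ is adapted, we have $\lambda_E(\theta_0)\ge0$. Suppose that $\theta_0\in E$. Fix a form $\nu$ with kernel $E$, and let $w$ be the vector orthogonal to $E$ with $\nu(w)=1$. It is bounded independently of $\kappa\ge1$, because $\nu|_\sfP\neq0$. We have $p_E=\theta-\nu(\theta-\theta_0)w$. So if $\theta$ was chosen close enough to $\theta_0$, then for any $\kappa$ no wall of $E$ strictly separates $p_E$ from $\theta_0$.

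\smallskip
With $\kappa$ fixed, these conclusions persist under a small perturbation of $\theta$. The map $\theta\mapsto p_E$ is a linear surjection onto $E$, so after a generic perturbation $p_E$ lies on no wall of $E$. Then (b) holds in the last case.
\end{proof}

\subsection{Construction of NCCRs}

\begin{theorem}\label{thm_main}
Let $R$ be an almost quasi-symmetric Gorenstein toric ring. Then there is an MCM module $M$, having $R$ as a direct summand, such that $\End_R(M)$ is an NCCR. This NCCR is derived equivalent to the stack $\calX$ for $\theta$ as in Lemma~\ref{lem_metric}.
\end{theorem}

\begin{proof}
We choose $\theta$ and the inner product as in Lemma~\ref{lem_metric}. Let $t_0=0$, let $t_1<\cdots<t_m$ be the values in $(0,h]$ at which $\Delta_t$ acquires new lattice points, and put $\calL_i=L\cap\Delta_{t_i}$. We verify the hypotheses of Theorem~\ref{thm_criterion}.

\medskip
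\noindent({\bf The first step}): We have $0\in\calL_0$. The polytope $\Delta_h$ is a translate of $\Xi_{L_\RR}$, so Lemma~\ref{lem_generate} with $p=\theta$ gives $\calD(\calL_m)=\calD$. It remains to show that $\calN_i$ saturates $\calL_i$.

Put $t=t_i$. Let $\lambda$ be a destabilizing form, and let $\psi$ satisfy (\ref{eq_range}) for $\calL_i$. We write $k=\lambda(\psi)$, $H=\Ker\lambda$ and $I=I_\lambda$. Since $\wid_\lambda(\calL_i)\ge\eta(\lambda)$, we are in case (b) of Lemma~\ref{lem_metric}, and $e_t(\lambda)>0$ by Lemma~\ref{lem_delta}. In particular $i\ge1$.

\medskip
\noindent({\bf The second step}): Let $\Theta$ be any translate of $\Theta_\lambda$ with $\max\lambda(\Theta)=k$. The face $C=\Theta\cap\{\lambda=k\}$ is a translate of $\Xi_H$. By Lemma~\ref{lem_generate}, the $\calO_{Z_\lambda}(\chi)$ with $\chi\in L\cap C$ generate $\calO_{Z_\lambda}(\psi)$. As $\lambda(\gamma_0)\le0$, the set $I$ indexes no weight on $\RR_{>0}\gamma_0$. So on each line the weights indexed by $I$ fit into the corresponding segment of $\Theta_\lambda$, which gives
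\[
\chi-\beta_J\in\Theta\qquad(\chi\in L\cap C,\ J\subset I).
\]
It now suffices to choose $\Theta$ so that all these characters belong to $\calN_i$.

\medskip
\noindent({\bf The third step}): Suppose that $\min\lambda(\Delta_t)+\eta(\lambda)<k<\max\lambda(\Delta_t)$. The same inequalities hold for some $t'<t$, and they force $e_{t'}(\lambda)>0$. Lemma~\ref{lem_fit}(2) gives $\Theta\subset\Delta_{t'}$. All lattice points of $\Theta$ then lie in $\calL_{i-1}\subset\calN_i$.

\medskip
\noindent({\bf The fourth step}): In the two remaining cases, we take $\Theta\subset\Delta_t$ by Lemma~\ref{lem_fit}(2). Note that lattice points in the interior of $\Delta_t$ belong to $\calL_{i-1}$. Note also that $K_I(\chi)$ is exact on $\calX$, because $\lambda(\theta)>0$.

If $k=\max\lambda(\Delta_t)$, then by (\ref{eq_range}) this maximum is attained on $\calL_i$. By Lemma~\ref{lem_delta}, all lattice points on the boundary of $\Delta_t$ lie on $\{\lambda=k\}$. For $\chi\in L\cap C$ and $J\neq\emptyset$, the point $\chi-\beta_J$ is therefore interior, and belongs to $\calL_{i-1}$. The exactness of $K_I(\chi)$ then shows that $\chi\in\calN_i$.

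If $k=\min\lambda(\Delta_t)+\eta(\lambda)$, then in the same way all lattice points on the boundary lie on $\{\lambda=k-\eta(\lambda)\}$. Hence $\chi-\beta_J\in\calL_{i-1}$ for $J\neq I$, and the exactness of $K_I(\chi)$ shows that $\chi-\beta_I\in\calN_i$.

\medskip
Thus $\calN_i$ saturates $\calL_i$, and Theorem~\ref{thm_criterion} applies.
\end{proof}

\begin{corollary}\label{cor_three}
A Gorenstein toric ring has an NCCR in each of the following cases.
\begin{enumerate}[\rm (1)]
\item It has at most three defects, or four coplanar defects.
\item Its cone is the cone over the Cayley sum of one lattice triangle and any number of lattice segments, in a lattice of any rank.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If there is no defect, we use Theorem~\ref{thm_qs}. Three defects span a plane, and any two of them lie in an open half-plane. Four coplanar defects are the edge vectors of a convex quadrilateral without parallel sides. Of two opposite sides, one has interior angles at its ends adding up to less than $\pi$. The other three edge vectors then lie in an open half-plane. So Theorem~\ref{thm_main} applies.

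(2) The weights of the vertices of each Cayley summand add up to zero. The segments therefore contribute nothing to any $\gamma_\ell$, and there are at most three defects.
\end{proof}

\begin{example}
The ring in Theorem~\ref{thm_qs} has the weights
\[
(3,0),\ (-1,0),\ (0,3),\ (0,-1),\ (1,1),\ (-3,-3).
\]
Take $\gamma_0=(-2,-2)$. Then $\Delta_h$ is a translate of the zonotope generated by $(3,0)$, $(0,3)$ and $(1,1)$, and has $15$ lattice points. For the form $\lambda$ vanishing on $(1,1)$, its width is $6$, while $\eta(\lambda)=4$. Thus two Koszul complexes occur in the fourth step, in agreement with the $13$ summands found in \cite{SpVdB2}. Theorem~\ref{thm_main} also applies after embedding these weights in any $\ZZ^r$ and adding arbitrary quasi-symmetric weights.
\end{example}

\section{Ranks of modules giving NCCRs}\label{sec_rank}

\subsection{Splitting of modules of small rank}
Let $\fkm\subset R$ be the ideal generated by all non-constant monomials. We denote the $\fkm$-adic completion by $\widehat{(-)}$. The next proposition combines the gradability of rigid modules \cite{KMV} with a Helly-type argument of Klyachko \cite{Kly}.

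\begin{proposition}\label{prop_split}
Let $\rho\ge1$, and suppose that any $2\rho$ or fewer of the $v_i$ generate a smooth face of $\tau$. Let $M$ be a reflexive $R$-module of rank at most $\rho$ such that $\End_R(M)$ is MCM. Then $\widehat M\cong\widehat N$ for a direct sum $N$ of divisorial ideals.
\end{proposition}

\begin{proof}
\noindent({\bf The first step}): We show that $\Ext^1_R(M,M)=0$. The ring $R$ is regular in codimension two, so $M$ is free there, and a minimal prime of the support of $\Ext^1_R(M,M)$ has height at least three. Localize at such a prime, take a free cover $F\to M$ with kernel $\Omega M$, and consider
\[
0\to\End(M)\to\Hom(F,M)\to\Hom(\Omega M,M)\to\Ext^1(M,M)\to0.
\]
The first term has depth at least three, and the middle terms have depth at least two. So the last term has positive depth, which is impossible for a non-zero module of finite length.

\medskip
\noindent({\bf The second step}): We show that $\widehat M$ is the completion of an $\sfM$-graded module. Choose an injective homomorphism $\zeta\colon\sfM\to\kk$, and let $\partial$ be the derivation multiplying the monomial of degree $m$ by $\zeta(m)$. The self-extension of $M$ defined by $r(y,z)=(ry+\partial(r)z,rz)$ splits. So there is a $\kk$-linear map $\nabla\colon M\to M$ with $\nabla(rz)=\partial(r)z+r\nabla(z)$.

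This map acts on each $M/\fkm^kM$. Taking generalized eigenspaces gives $\widehat M=\prod_{c\in\kk}\widehat M_c$, where a monomial of degree $m$ maps $\widehat M_c$ into $\widehat M_{c+\zeta(m)}$. Choose finitely many homogeneous generators of $\widehat M$. The resulting surjection from a free $\widehat R$-module respects the product decompositions, so its kernel is the completion of a graded submodule. Hence $\widehat M\cong\widehat N$ for a finitely generated module $N$ graded by $\kk$. Treating each coset of $\zeta(\sfM)$ separately, we can grade $N$ by $\sfM$.

The module $N$ is reflexive and $\End_R(N)$ is MCM, since for graded modules these properties can be checked at $\fkm$. A reflexive module over a regular local ring is free if its endomorphism ring is free \cite[Theorem~4.4]{AG}. Thus $N$ is locally free on the regular locus.

\medskip
\noindent({\bf The third step}): By \cite{Kly,Per}, graded reflexive $R$-modules correspond to finite-dimensional vector spaces $E$ with one filtration for each $v_i$. The dimension of $E$ is the rank, and direct sums correspond to direct sums. The module is locally free on the chart of a face if and only if the filtrations of this face are split by a common basis. For $N$, any $2\rho$ of the filtrations are therefore split by a common basis. We show by induction on $\dim E\le\rho$ that all of them are.

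Call a subspace occurring in a filtration a \emph{member}. Let $U$ be a minimal non-zero intersection of members. Every member either contains $U$ or meets it trivially. Let $U'$ be the sum of the members of the second kind. Then $U$ is the intersection of at most $\rho$ members, and $U'$ is the sum of at most $\rho$ members of the second kind. In a basis splitting all of these, they are coordinate subspaces, and hence $U\cap U'=0$. A complement $E'\supset U'$ of $U$ gives a decomposition $E=U\oplus E'$ compatible with all filtrations. Each filtration has a single jump on $U$. By the Krull-Schmidt theorem, any $2\rho$ filtrations are still split on $E'$, and the induction applies. Thus $N$ is a direct sum of modules of rank one.
\end{proof}

\subsection{Applications to Hibi rings}
Let $\Gamma$ be a finite connected directed graph, with a height function on its vertices which increases by one along each edge. Each edge $e\colon p\to p'$ defines the form $\sigma_e(z)=z_{p'}-z_p$ on integer-valued functions on the vertices modulo constants. Let $\kk[\Gamma]$ be the toric ring of the cone generated by the $\sigma_e$. It is Gorenstein, since all $\sigma_e$ take the value one on the height function. If $\Gamma$ is the Hasse diagram of $\widehat P=P\cup\{\hat0,\hat1\}$ for a pure poset $P$, then $\kk[\Gamma]$ is the Hibi ring of $P$ (see \cite[Section~2]{HN}).

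We use two elementary facts.
\begin{enumerate}[\rm (i)]
\item Suppose that every cycle of $\Gamma$ has at least $m$ edges in each direction. Then a set of fewer than $m$ edges is a forest, and contracting it creates no directed cycle. So it generates a smooth face.
\item Let $\Gamma'\subset\Gamma$ be a connected subgraph, and suppose that some $z$ is constant on $\Gamma'$ and increases along all other edges. Inverting the monomial $z$ turns $\kk[\Gamma]$ into a Laurent polynomial ring over $\kk[\Gamma']$. Divisorial ideals become extensions of divisorial ideals, whose classes are given by restriction to the edges of $\Gamma'$.
\end{enumerate}

Let $\Gamma_m$ consist of two vertices joined by three disjoint paths. Each path goes up for $4m$ edges, down for $m$ edges, and up for $4m$ edges. The ring $R_m=\kk[\Gamma_m]$ has dimension $27m-2$ and class group $\ZZ^2$. Its weights are
\[
(1,0),\ (0,1),\ (-1,-1)\ \text{ with multiplicity }8m,
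\]
together with their negatives with multiplicity $m$.

\begin{lemma}\label{lem_nosplit}
The ring $R_m$ has no splitting NCCR.
\end{lemma}

\begin{proof}
Suppose that $N=\bigoplus_{\chi\in\calL}M_\chi$ gives an NCCR $\Lambda$. We estimate $|\calL|$ from both sides.

Let $\lambda$ be one of the forms $y_1$, $y_2$, $y_1-y_2$ on $\ZZ^2$, so that $\eta(\lambda)=9m$. It corresponds to the cycle formed by two of the paths, to which (ii) applies. The ring of this cycle is the Segre product of two polynomial rings in $9m$ variables, whose divisorial ideal of class $k$ is MCM only if $|k|<9m$ (see \cite[Section~2]{Bru}). Since $M_{\chi-\psi}$ is MCM for $\chi,\psi\in\calL$, we get $\wid_\lambda(\calL)<9m$. Thus $\calL$ lies on $9m$ consecutive diagonals of a $9m\times9m$ square of lattice points. Counting gives
\begin{equation}\label{eq_upper}
|\calL|\le\frac{3(9m)^2+1}{4}<64m^2.
\end{equation}

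These three forms and their negatives divide the dual plane into six cones, and $\eta$ is linear on each. As the width is subadditive, $\wid_\lambda(\calL)<\eta(\lambda)$ for every $\lambda\neq0$. So the empty set saturates $\calL$. We take $\theta=(2,1)$. By Proposition~\ref{prop_compare}, the bundle $T=\bigoplus_{\chi\in\calL}\calO(\chi)$ on $\calX$ satisfies $\RHom_\calX(T,T)=\Lambda$.

We now use a standard argument for Calabi-Yau varieties (cf.\ \cite{Kal}). For $\psi\in L$, the complex $\RHom_\calX(T,\calO(\psi))$ is non-zero. It has a finite resolution by graded projective $\Lambda$-modules, since $\Lambda$ has finite global dimension. This gives a triangle $A\to\calO(\psi)\to B\to$, where $A\neq0$ is an iterated extension of shifts of the $\calO(\chi)$ with $\chi\in\calL$, and $\RHom_\calX(T,B)=0$. By (\ref{eq_duality}) we also have $\RHom_\calX(B,T)=0$, so the triangle splits. A line bundle is indecomposable, and hence $\calO(\psi)\cong A$.

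The variables of weights $(1,0)$ and $(0,1)$ are the homogeneous coordinates of a subvariety $\PP^{8m-1}\times\PP^{8m-1}\subset\calX$. Restricting to it, we find that the $\calO(\chi)$ with $\chi\in\calL$ span its Grothendieck group, which has rank $64m^2$. This contradicts (\ref{eq_upper}).
\end{proof}

We finally embed $\Gamma_m$ in a Hasse diagram. It has four sources and four sinks. We join a new vertex $\hat0$ to the sources, and the sinks to a new vertex $\hat1$, by disjoint directed paths. We choose their lengths to be at least $m$ and compatible with the height function. The result is the Hasse diagram of $\widehat{P_m}$ for a pure poset $P_m$. Fact (ii) applies to the subgraph $\Gamma_m$.

\begin{theorem}\label{thm_rank}
Let $\rho\ge1$ and $m=2\rho+1$. Let $R$ be either $R_m$ or the Gorenstein Hibi ring of $P_m$. Then no direct sum of modules of rank at most $\rho$ gives an NCCR of $R$. The ring $R_m$ has dimension $54\rho+25$ and does have an NCCR.
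\end{theorem}

\begin{proof}
The ring $R_m$ has three defects, so it has an NCCR by Corollary~\ref{cor_three}.

In both graphs, every cycle contains a rising segment and a falling segment of length at least $m$. By (i), the hypothesis of Proposition~\ref{prop_split} holds. Suppose that a direct sum $M$ of modules of rank at most $\rho$ gives an NCCR of $R$. Applying the proposition to each summand, we get $\widehat M\cong\widehat N$ for a direct sum $N$ of divisorial ideals. The algebra $\End_R(N)$ is graded, so being MCM and having finite global dimension can be checked after completion at $\fkm$. Hence $N$ gives a splitting NCCR of $R$. In the case of the Hibi ring, localizing as in (ii) yields a splitting NCCR of $R_m$. In both cases this contradicts Lemma~\ref{lem_nosplit}.
\end{proof}

\end{document}
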